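# Universal subspaces beyond the Euler class

Claude

*Autonomous unpublished manuscript*

**Abstract.** An and Đoković proved that a torus-invariant subspace of a representation of a compact connected Lie group $G$ meets every orbit if a certain product of weights is nonzero in $H^*(G/T)$. We prove the same conclusion under a strictly weaker, explicit hypothesis, by adding two parity tests that apply when this product vanishes. In codimension at least $\dim G/T-4$, apart from one low-dimensional case, no criterion depending only on the weights of the quotient can do better. We also complete the classification of the off-diagonal zero patterns that every $4\times4$ complex matrix can be given by unitary similarity.

## 1. Introduction

Let $G$ be a compact connected Lie group with maximal torus $T$. Put $X=G/T$ and $\dim X=2m$. A subspace $V$ of a finite-dimensional real $G$-module $U$ is *universal* if it meets every $G$-orbit. Throughout, $V\ne U$ is $T$-invariant and contains $U^T$. Thus, as a real $T$-module,
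$$W:=U/V\cong \mathbb C_{\chi_1}\oplus\dots\oplus\mathbb C_{\chi_d}$$
for nonzero characters $\chi_i$, which are determined up to order and sign. We fix any such choice.

Let $\tilde G$ be the simply connected cover of $[G,G]$. It has the same flag manifold $X$, and its weight lattice $P$ is identified with $H^2(X;\mathbb Z)$. We regard characters of $T$ as elements of $P$ by restriction. Recall that $X$ has only even-dimensional cells.

### Known results

The main theorem of An and Đoković [AD1, Theorem 4.2] says that $V$ is universal if

**(E)** $\quad\chi_1\cdots\chi_d\neq0$ in $H^*(X;\mathbb Z)$.

Equivalently, this product is not in the ideal generated by the Weyl invariants of positive degree. They prove a converse under a sign condition. In [AD1, §6] they suggest using the full stabilizer $G_V$ in place of $T$, and carry this out in one example for $SU(2)$.

Bhaumik and Mandal [BM] showed that nonvanishing of the Euler class on $G/G_V$ is necessary for universality in a holomorphic setting and for Lie subalgebras, but not in general. In their counterexamples $U^T\not\subset V$. I know of no earlier explicit general criterion that improves on (E).

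For a set $I$ of off-diagonal positions, let $M_I\subset M_n(\mathbb C)$ consist of the matrices vanishing on $I$. The *pattern* $I$ is universal if $M_I$ is universal under conjugation by $U(n)$. This forces $|I|\le\binom n2$. Patterns are *equivalent* if they differ by a permutation of the indices and possibly a transposition.

The classification of universal patterns is known for $n\le3$. For $n=4$ and $|I|=6$, An and Đoković [AD2, §7] reduced it to seven exceptional classes. They proved that two are not universal and one is universal, and they left four open. The universal one was their only example of an off-diagonal universal pattern violating (E).

### New results

Define an additive map $D:\mathbb Z[P]\to\mathbb Z$ by Weyl's dimension polynomial,
$$D(e^\mu)=\prod_{\alpha>0}\frac{\langle\mu,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle},$$
where $\rho$ is half the sum of the positive roots. Let $P_+$ contain one element of each pair $\pm\mu$ of nonzero weights.

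Let $\lambda$ be a complex representation of $\tilde G$ with a real or a quaternionic structure, and let $m_\lambda(\mu)$ be its weight multiplicities. Put
$$\theta_\lambda=\sum_{\mu\in P_+}m_\lambda(\mu)(e^\mu-1),\qquad 
\delta(\lambda)=\begin{cases}-1&\text{for a real structure,}\\ +1&\text{for a quaternionic structure.}\end{cases}$$
Finally, if $\sigma=\frac12(\chi_1+\dots+\chi_d)$ lies in $P$, put
$$h=e^{\sigma}\prod_{i=2}^d(1-e^{-\chi_i}).$$

**Theorem A.** *The subspace $V$ is universal if it satisfies (E) or either of the following conditions.*

**(S)** *We have $\sigma\in P$, and there are $\lambda_1,\dots,\lambda_k$ as above, with $k\ge0$, such that*
$$\sum_j\delta(\lambda_j)\equiv m-d-1\pmod 4\qquad\text{and}\qquad D(h\,\theta_{\lambda_1}\cdots\theta_{\lambda_k})\ \text{ is odd}.$$

**(N)** *There is a closed connected subgroup $L\supset T$ such that $V$ is invariant under $N=N_L(T)$, we have $U/V\cong W'\oplus\mathfrak l/\mathfrak t$ as real $N$-modules, and the product of the weights of $W'$ is nonzero in $H^*(X;\mathbb F_2)$.*

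Each of the two new conditions goes beyond (E).

**Theorem B.** *(i) For $G=SU(3)\times SU(2)\times SU(2)$, and for $G=SU(n)$ with any $n\ge7$, there are pairs $(U,V)$ with $d=m-1$ that satisfy (S) but not (E).*

*(ii) The following subspace of $M_5(\mathbb C)$ satisfies (N) but not (E):*
$$\begin{pmatrix}*&0&0&*&*\\0&*&0&*&*\\ *&*&*&0&0\\ *&*&0&*&0\\ *&*&0&0&*\end{pmatrix}.$$

Call the list $(\chi_1,\dots,\chi_d)$ *forcing* if $V$ is universal for every pair $(U,V)$ whose quotient has these weights. A sufficient condition that depends only on the weights, as (E) and (S) do, can hold only for forcing lists. The next theorem therefore shows that Theorem A is optimal among such conditions in the stated range.

**Theorem C.** *Suppose that $d\ge m-2$ and $(m,d)\ne(5,3)$. Then $(\chi_1,\dots,\chi_d)$ is forcing if and only if (E) or (S) holds. More precisely, it is forcing exactly in the following cases:*

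1. *(E) holds;*
2. *$d=m-1$, $\sigma\in P$, and $D(h)$ is odd;*
3. *$d=m-2$, $\sigma\in P$, and $D(h\theta_\lambda)$ is odd for the defining representation $\lambda$ of some simple factor $Sp(n)$, $n\geq1$, of $\tilde G$.*

Our last result settles the four open classes of [AD2]. Put
$$I_+=\{(1,2),(2,1),(3,4),(4,3),(1,3),(1,4)\},$$
and let $I_-$ be obtained from $I_+$ by replacing $(1,4)$ with $(4,1)$.

**Theorem D.** *A set of off-diagonal positions of a $4\times4$ matrix is universal if and only if it satisfies (E) or is equivalent to $I_+$.*

In particular, $I_+$ is universal and $I_-$ is not. This gives a negative answer to [AD2, Problem 4.1], which asks whether universality is preserved by such a flip. The two quotients $M_4(\mathbb C)/M_{I_\pm}$ are isomorphic real $T$-modules. So the weights cannot characterize the universality of an individual subspace, even for fixed $U$.

## 2. Sections

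Let $E=G\times_TW\to X$. Its Euler class is $\chi_1\cdots\chi_d$.

**Lemma 1.** *The list $(\chi_i)$ is forcing if and only if $E$ has no nowhere-zero section.*

*Proof.* Sections of $E$ are the maps $s:G\to W$ with $s(gt)=t^{-1}s(g)$. As in [AD1], a vector $u\in U$ gives the section $g\mapsto g^{-1}u+V$. This section has a zero exactly when the orbit of $u$ meets $V$. This proves "if".

Conversely, suppose that $E$ has a nowhere-zero section. By the Peter–Weyl theorem, the sections lying in finite-dimensional $G$-invariant spaces are uniformly dense. Hence there is such a space $U$ that contains a nowhere-zero section $s$ and on which evaluation at $1\in G$ is onto $W$. Evaluation is $T$-equivariant, so its kernel $V$ satisfies $U/V\cong W$. The orbit of $s$ misses $V$. ∎

The same density argument shows that every list of nonzero characters comes from some pair $(U,V)$.

## 3. Proof of Theorem A

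### Condition (S)

We compute the $KO$-theory Euler class of $E$. The idea of obtaining classes in $KO^*(G/T)$ from self-dual representations is taken from Zibrowius [Zi]. Since $E$ does not change, we may assume $G=\tilde G$.

Identify $K^{2j}$ with $K^0$ by Bott periodicity. Write $c:KO^{2j}\to K^0$ for complexification and $r_j:K^0\to KO^{2j}$ for realification. We use the following standard facts; see [Zi, §§1–2].

- The map $c$ is multiplicative, and $c\,r_j(z)=z+(-1)^j\bar z$.
- For $\xi\in KO^{2i}$ we have $r_j(z)\,\xi=r_{j+i}(z\,c\xi)$.
- The Bott sequence $KO^{2j-2}\xrightarrow{c}K^0\xrightarrow{r_j}KO^{2j}$ is exact.
- The map $r_0$ forgets the complex structure. Under $KO^4=KSp$, the map $r_2$ is quaternionification.
- On a point, $r_{-1}:\mathbb Z\to KO^{-2}(\mathrm{pt})=\mathbb Z/2$ is onto.

We regard elements of $\mathbb Z[P]=K_T^0(\mathrm{pt})$ also as elements of $K^0(X)$, by taking associated bundles.

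A regular adjoint orbit is a copy of $X$ with trivial normal bundle. The Pontryagin–Thom construction therefore gives a stable map $\phi:S^{2m}\to X_+$ representing the fundamental class. In any cohomology theory write $\int=\phi^*$. This operation commutes with realification and with the Chern character. With the appropriate orientation,
$$\int e^\mu=\langle \mu^m/m!,[X]\rangle=D(e^\mu),$$
where the last equality is the formula of Borel and Hirzebruch [BH].

Suppose that $\sigma\in P$. Then the action of $T$ on $W$ lifts to $\mathrm{Spin}(W)$, so $W$ has an equivariant $KO$-Thom class [At]. Its restriction to the origin is a class $\mathbf e\in KO_T^{2d}(\mathrm{pt})$. The complexification of $\mathbf e$ is the difference of the half-spin characters. Choosing the sign of the Thom class suitably, we have
$$c\,\mathbf e=\prod_{i=1}^d(e^{\chi_i/2}-e^{-\chi_i/2}).$$
The image $\mathbf e(E)\in KO^{2d}(X)$ of $\mathbf e$ is the $KO$-Euler class of $E$. It vanishes if $E$ has a nowhere-zero section.

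**Lemma 2.** $\mathbf e=r_d(h)$.

*Proof.* Since $h=e^{\chi_1/2}\prod_{i\ge2}(e^{\chi_i/2}-e^{-\chi_i/2})$, we have
$$c\,r_d(h)=h+(-1)^d\bar h=c\,\mathbf e.$$
Every nontrivial irreducible real $T$-module is of complex type. The isotypic decomposition [Se, §2] thus gives
$$KO_T^{2d}(\mathrm{pt})=KO^{2d}(\mathrm{pt})\oplus\bigoplus_{\mu\in P_+}\mathbb Z\,r_d(e^\mu).$$
The elements $1$ and $e^\mu+(-1)^de^{-\mu}$, for $\mu\in P_+$, are linearly independent. Hence $\mathbf e-r_d(h)$ lies in the first summand, and is detected by forgetting the $T$-action.

After forgetting the action, $\mathbf e$ is zero because $W\neq0$. So is $r_d(h)$: for $d\ge2$ the virtual dimension of $h$ is zero, and for $d=1$ we have $KO^2(\mathrm{pt})=0$. ∎

**Lemma 3.** *There is $\xi_\lambda\in KO^{2\delta(\lambda)}(X)$ with $c\,\xi_\lambda=\theta_\lambda$.*

*Proof.* Suppose that $\lambda$ has a real structure. As a $T$-module, its real form is the sum of a trivial module and $\bigoplus_{\mu\in P_+}\mathbb C_\mu^{m_\lambda(\mu)}$. The associated bundle on $X$ is trivial, because the real form is a $G$-module. Hence $r_0(\theta_\lambda)=0$ in $KO^0(X)$.

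If $\lambda$ is quaternionic, the same argument with $\mathbb H\otimes_{\mathbb C}\mathbb C_\mu$ gives $r_2(\theta_\lambda)=0$. In both cases apply the Bott sequence. ∎

Now assume the congruence in (S). The class $\mathbf e(E)\,\xi_{\lambda_1}\cdots\xi_{\lambda_k}$ has degree congruent to $2m-2$ modulo $8$. By Lemmas 2 and 3, it is the realification of $h\,\theta_{\lambda_1}\cdots\theta_{\lambda_k}$. Therefore
$$\int\mathbf e(E)\,\xi_{\lambda_1}\cdots\xi_{\lambda_k}=D(h\,\theta_{\lambda_1}\cdots\theta_{\lambda_k})\bmod 2\quad\text{in }KO^{-2}(\mathrm{pt}).\tag{1}$$
If the right side is nonzero, then $\mathbf e(E)\ne0$, and $V$ is universal by Lemma 1.

### Condition (N)

Each $u\in U$ defines a section of $F=G\times_N(U/V)$ over $G/N$. It therefore suffices to show that the top Stiefel–Whitney class $w_{\rm top}(F)$ is nonzero. The argument is a form of the Becker–Gottlieb transfer [BG].

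Write $F=F'\oplus F''$ according to the decomposition $W'\oplus\mathfrak l/\mathfrak t$. Consider the bundle $\pi:M=G\times_T(L/N)\to X$ and the map
$$j:M\to G/N,\qquad [g,lN]\mapsto glN.$$
Then $j^*F''$ is the vertical tangent bundle of $\pi$.

Choose $H\in\mathfrak t$ generating a dense subgroup of $T$. It defines a $T$-invariant vector field on $L/N$ whose zeros are the $T$-fixed points. If $lN$ is fixed, then $l^{-1}Tl\subset N$, so $l\in N$. Thus the base point is the only zero. It is nondegenerate because no root vanishes on $H$.

We obtain a section of $j^*F''$ that vanishes transversally along the image of $s:X\to M$, $gT\mapsto[g,N]$, and nowhere else. So $w_{\rm top}(j^*F'')$ is Poincaré dual to $s(X)$. Integration along the fibres, with coefficients in $\mathbb F_2$, gives
$$\pi_!\,j^*w_{\rm top}(F)=s^*j^*w_{\rm top}(F')=w_{\rm top}(G\times_TW').$$
The last class is the product of the weights of $W'$ modulo $2$, which is nonzero by hypothesis. This proves Theorem A. ∎

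## 4. Proof of Theorem B

**(i)** Let $G=SU(3)\times SU(2)^2$, so that $m=5$. The ring $H^*(X)$ is generated by the standard weights $x_1,x_2,x_3,s,t$. The relations are $s^2=t^2=0$ and the vanishing of the elementary symmetric functions of the $x_i$. In particular, $x_ix_j=x_k^2$ for $\{i,j,k\}=\{1,2,3\}$, and $x_i^3=0$. Moreover $x_i^2x_j=\operatorname{sgn}(i,j,k)\,x_1^2x_2$.

Take
$$\chi_1=x_2+s+4t,\quad \chi_2=x_1-x_3-5s,\quad \chi_3=x_1+2s+3t,\quad \chi_4=x_2-x_3-2s-3t .$$
Then
$$\begin{aligned}\chi_1\chi_2&=(x_3^2-x_1^2)+(x_1-5x_2-x_3)s+4(x_1-x_3)t-20st,\\ \chi_3\chi_4&=(x_3^2-x_2^2)+4x_2s+6x_2t-12st.\end{aligned}$$
In the product of these two expressions, the term without $s$ and $t$ vanishes for degree reasons. The coefficients of $s$, $t$ and $st$ are
$$(8-8)\,x_1^2x_2,\qquad (12-12)\,x_1^2x_2,\qquad -10(x_1^2+x_2^2+x_3^2).$$
All three are zero, so (E) fails.

On the other hand, $\sigma=x_1+x_2-x_3-2s+2t$ lies in $P$, and
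$$D(e^{a_1x_1+a_2x_2+a_3x_3+ps+qt})=\tfrac12(a_1-a_2)(a_1-a_3)(a_2-a_3)\,pq .$$
In five of the eight terms of $h$, two of the $a_i$ coincide. The other three terms give
$$D(h)=-D(e^{x_2-x_3-4s-t})+D(e^{x_2-x_1+s-t})-D(e^{x_3-x_1+3s+2t})=4-1+6=9 .$$
Since $d=m-1$, condition (S) holds with $k=0$.

Now let $G=SU(n)$ with $n\ge7$. Divide the indices into consecutive blocks of sizes $3,2,2,1,\dots,1$. The block diagonal unitary matrices define a submanifold $X'\subset X$, which is the flag manifold just considered, with $s=x_4$ and $t=x_6$.

Let $n_i$ be the number of indices in the blocks after that of $i$. Then $\sum n_i=m-5$. The submanifold $X'$ is cut out transversally by the vanishing of the matrix entries below the diagonal blocks. So its Poincaré dual is $\pm\prod x_i^{n_i}$.

The weight $\nu=\sum n_ix_i$ restricts to zero on $X'$. Take the list consisting of $\chi_1-\nu,\chi_2,\chi_3,\chi_4$ and $n_i$ copies of each $x_i$. It has length $m-1$ and sum $2\sigma$. Its product is, up to sign, the push-forward of $\chi_1\chi_2\chi_3\chi_4|_{X'}=0$. So (E) fails.

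The series $\prod((1-e^{-x_i})/x_i)^{n_i}$ is symmetric within each block, so it restricts to $1$ on $X'$. Taking Chern characters, we get
$$D_X\Big(h\prod_i(1-e^{-x_i})^{n_i}\Big)=\pm D_{X'}(h)=\pm9 .$$
So (S) holds.

**(ii)** The product of the weights has degree $m=10$ and is invariant under the transposition $(12)$. Transpositions act by $-1$ on the top cohomology, so (E) fails.

Take $L=U(2)\times U(1)\times U(2)$. The subspace is $N$-invariant, and the entries $(1,2),(2,1),(4,5),(5,4)$ form two copies of $\mathfrak l/\mathfrak t$. After removing one copy, the product of the remaining weights is, up to sign,
$$f'=(x_1-x_2)(x_4-x_5)(x_3-x_4)(x_3-x_5)\prod_{j\ne3}(x_3-x_j).$$
We have $\prod_{j\ne3}(x_3-x_j)=5x_3^4$, $x_3^5=0$ and $\sum x_i=0$. Hence
$$f'\equiv x_3^4x_4x_5(x_4+x_5)^2\pmod2 .$$
Thus $x_1x_4f'\equiv x_3^4x_5^3x_4^2x_1$, which is the nonzero top class. So (N) holds. ∎

## 5. Proof of Theorem C

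Cases 1–3 are forcing by Theorem A. Suppose that none of them holds. By Lemma 1, we must find a nowhere-zero section of $E$. We may assume $G=\tilde G$.

**Lemma 4.** *Let $w\in H^2(X;\mathbb F_2)$ and $Z_w=\{x\in H^2(X;\mathbb F_2):x^2+wx=0\}$. If $w\ne0$, then $Z_w=\{0,w\}$. The space $Z_0$ is contained in the span of the classes $c_1(\theta_\lambda)$, where $\lambda$ runs over the defining representations of the factors $Sp(n)$.*

*Proof.* For a simple root $\alpha$, the divided difference $\partial_\alpha=(1-s_\alpha)/\alpha$ acts on $H^*(X;\mathbb Z)$ [BGG], and hence on $H^*(X;\mathbb F_2)$. Writing $x_\alpha=\langle x,\alpha^\vee\rangle$, we have
$$\partial_\alpha(xz)=x_\alpha z+z_\alpha x-x_\alpha z_\alpha\,\alpha\qquad(x,z\in P).$$

Suppose that $w\neq0$ and $x\in Z_w$. Put $z=x+w$ and choose $\alpha$ with $w_\alpha$ odd. Exactly one of $x_\alpha,z_\alpha$ is odd. So $\partial_\alpha(xz)=0$ gives $x=0$ or $z=0$.

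Suppose that $x\in Z_0$, and put $z=x$. Then $\alpha\in2P$ whenever $x_\alpha$ is odd. By inspection of the Cartan matrices, a simple root lies in $2P$ only if it is the long simple root of a factor $Sp(n)$, $n\ge1$. So $x$ is a sum of the corresponding fundamental weights. In standard coordinates such a weight is $x_1+\dots+x_n$, which equals $c_1(\theta_\lambda)$ modulo $2$. ∎

**The case $d\ge m$.** The Euler class is the only obstruction, and it vanishes.

**The case $d\le2$.** If some $\chi_i$ is zero in $P$, then $E$ has a trivial summand. Otherwise $d=2$, and $\chi_1\chi_2$ is a nonzero Weyl-invariant quadratic form. Such a form is a linear combination of the Killing forms of the simple factors. Being a product of real linear forms, it has at most one positive and at most one negative eigenvalue.

So $\chi_1,\chi_2$ are weights of at most two $SU(2)$ factors. Thus $E$ is the pullback of a rank $4$ bundle over $S^2$ or $S^2\times S^2$ with zero Euler class. That bundle has a nowhere-zero section.

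**The remaining case.** Now $d\ge3$ and $\ell=m-d\in\{1,2\}$. Since $(m,d)\ne(5,3)$, we have $\dim X<2(\operatorname{rank}E-1)$. In this range a real vector bundle has a nowhere-zero section if and only if its stable cohomotopy Euler class vanishes [CJ, II §4], [Cr, Proposition 4.1].

By Atiyah duality for the framed manifold $X$, this class is the composite of $\phi:S^{2m}\to X_+$ with the zero section $X_+\to X^E$ into the Thom space. We regard it as
$$\gamma\in\pi_{2\ell}(Y),\qquad Y=\Sigma^{-2d}X^E,$$
and show that $\gamma=0$.

The spectrum $Y$ has only even cells, with one cell in dimension $0$. Identify its homology and cohomology with those of $X$ by the Thom isomorphism. Then $Sq^2$ on $Y$ becomes $Sq^2+w$ on $X$, where $w=\sum\chi_i\bmod 2$.

We use the Atiyah–Hirzebruch spectral sequence
$$E^2_{p,q}=H_p(Y;\pi_q^s)\Rightarrow\pi_{p+q}(Y).$$
Recall that $\pi_1^s$ and $\pi_2^s$ have order two, with generators $\eta$ and $\eta^2$, that $\eta^3\ne0$, and that $\pi_4^s=0$. On the rows $q=1,2$, the differential $d^2$ is the dual of $Sq^2$ followed by multiplication by $\eta$.

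The Hurewicz image of $\gamma$ is Poincaré dual to $\chi_1\cdots\chi_d=0$. So $\gamma$ is represented by a permanent cycle
$$a\in E^2_{2\ell-2,2}=H_{2\ell-2}(X;\mathbb F_2).$$
There is nothing in lower filtration, because $\ell\le2$ and $\pi_4^s=0$. It therefore suffices to show that $a$ is a $d^2$-boundary. Equivalently, we must show that $a$ annihilates
$$Z=\ker\big(Sq^2+w:H^{2\ell-2}(X;\mathbb F_2)\to H^{2\ell}(X;\mathbb F_2)\big).$$

*Suppose that $w\neq0$.* If $\ell=1$, then $Z=0$. If $\ell=2$, then $Z=\{0,w\}$ by Lemma 4, and $0=d^2a=\langle w,a\rangle\eta^3$. In both cases $a$ annihilates $Z$.

*Suppose that $w=0$*, that is, $\sigma\in P$. The attaching maps of the $2$-cells of $Y$ are detected by $Sq^2$, so the $2$-skeleton is a wedge of spheres. Choose $g\in\pi_{2\ell-2}(Y)$ whose Hurewicz image $[g]$ reduces to $a$. Then $g\eta^2$ is also represented by $a$, so $\gamma=g\eta^2$.

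Let $\tau\in KO^0(Y)$ be the Thom class from §3. If $\ell=1$, take $\xi=\theta=x=1$. If $\ell=2$, take $\xi=\xi_\lambda$, $\theta=\theta_\lambda$ and $x=c_1(\theta_\lambda)$, with $\lambda$ as in Lemma 4.

In both cases $\tau\xi\in KO^{2\ell-2}(Y)$, and the Chern character of its complexification is $\pm x$ plus terms of higher degree. Hence
$$g^*(\tau\xi)=\pm\langle x,[g]\rangle\in KO^0(\mathrm{pt})=\mathbb Z.$$
Multiplying by $\eta^2$, which generates $KO^{-2}(\mathrm{pt})$, and using (1), we obtain
$$\langle x,a\rangle=\gamma^*(\tau\xi)=\int\mathbf e(E)\,\xi=D(h\theta)\bmod2 .$$
This is zero because cases 2 and 3 fail. The span of the classes $x$ contains $Z$, trivially for $\ell=1$ and by Lemma 4 for $\ell=2$. So $a$ annihilates $Z$. ∎

## 6. Proof of Theorem D

Patterns with more than six positions are not universal [AD1, Lemma 4.1]. For $|I|=6$, condition (E) says that
$$C_I=\Big\langle\prod_{(i,j)\in I}(x_i-x_j),\ \prod_{i<j}(x_i-x_j)\Big\rangle\ne0,$$
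where the monomials are orthonormal [AD1, §5].

Call an unordered pair $ij$ *double* if $I$ contains both $(i,j)$ and $(j,i)$, and *single* if it contains exactly one of them. The number $|C_I|$ depends only on the doubles and singles. Up to permutation there are twelve possibilities, and direct expansion gives the following values.

| doubles | singles | $\lvert C_I\rvert$ | case |
|---|---|---|---|
| none | all | 24 | |
| 12 | 14, 23, 24, 34 | 12 | |
| 12, 13 | 14, 23 | 8 | |
| 12, 13 | 14, 24 | 4 | |
| 12, 13 | 23, 24 | 12 | |
| 12, 34 | 13, 24 | 12 | |
| 12, 23, 34 | none | 12 | |
| 12 | 13, 14, 23, 24 | 0 | (a) |
| 12, 13 | 24, 34 | 0 | (b) |
| 12, 13, 14 | none | 0 | (c) |
| 12, 13, 23 | none | 0 | (d) |
| 12, 34 | 13, 14 | 0 | (e) |

Every pattern of size five extends to one with $C_I\ne0$. With at most one double, extend it to one of the first two rows. With two doubles and one single, use rows three to six. So all patterns of size at most five satisfy (E). It remains to treat (a)–(e). For completeness we include the classes already decided in [AD2].

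Inner products below are linear in the first variable. The entries of $A$ in an orthonormal basis $(e_i)$ are $\langle Ae_j,e_i\rangle$.

**Cases (a), (b), (c) are not universal.** Let $H=\operatorname{diag}(1,2,3,4)$. Choose a Hermitian matrix $K$ whose off-diagonal entries are nonzero, and whose $2\times2$ minors with disjoint row and column sets are nonzero. A generic $K$ has these properties.

Suppose that $H+i\varepsilon K$ has pattern $I$ in some orthonormal basis for every $\varepsilon>0$. Let $(e_i)$ be a limit of such bases as $\varepsilon\to0$. Then $\langle He_j,e_i\rangle=0$ for every single or double pair $ij$. Also $\langle Ke_j,e_i\rangle=0$ for every double pair, because this already holds for each $\varepsilon$.

In case (a), $e_1$ and $e_2$ are eigenvectors of $H$, and $\langle Ke_2,e_1\rangle=0$. In case (c), $e_1$ is a common eigenvector of $H$ and $K$. In case (b), $\operatorname{span}(e_1,e_4)$ and $\operatorname{span}(e_2,e_3)$ are $H$-invariant, so they are complementary coordinate planes, and the block of $K$ from the first to the second kills $e_1$. Each conclusion contradicts the choice of $K$.

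**Case (d) is not universal.** Take $A=E_{12}+E_{34}$, a matrix also used in [AD2]. For every real $\vartheta$, the Hermitian part of $e^{i\vartheta}A$ has largest eigenvalue $1/2$, with multiplicity two. Its compression to any hyperplane therefore also has largest eigenvalue $1/2$. If some compression of $A$ were $\operatorname{diag}(z_1,z_2,z_3)$, we would have $\max_j\operatorname{Re}(e^{i\vartheta}z_j)=1/2$ for all $\vartheta$. This is impossible.

**Case (e)** consists of the equivalence classes of $I_+$ and $I_-$.

The pattern $I_+$ is the universal example of [AD2], and it follows quickly from (N). Choose an eigenvector $e_1$ of $A^*$, which clears the first row off the diagonal. Then let $U(3)$ act on the remaining entries $\mathbb C^3\oplus M_3(\mathbb C)$, with indices $2,3,4$. Take $L=U(1)\times U(2)$. The product in (N) is $x_2(x_3-x_4)\equiv x_2^2\ne0$.

The following proposition finishes the proof.

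**Proposition 5.** *Let $R$ be a non-normal $2\times2$ matrix, and put $S=R^*/2$. For all sufficiently small $\varepsilon>0$, the matrix*
$$A=\begin{pmatrix}\varepsilon S&1\\ \varepsilon R&\varepsilon S\end{pmatrix}$$
*on $\mathbb C^2\oplus\mathbb C^2$ is not unitarily similar to a matrix in $M_{I_-}$.*

*Proof.* Suppose that, along a sequence $\varepsilon\to0$, there are orthonormal bases $(e_i)$ in which $A$ has the form
$$\begin{pmatrix}a&0&0&*\\0&*&*&*\\p&*&*&0\\0&*&0&*\end{pmatrix}.$$
Write $e_1=(x,y)$ and $e_3=(x',y')$.

The same form is taken by $A^*$ in the basis $e_1,e_2,e_4,e_3$. Interchanging the two summands $\mathbb C^2$ turns $A^*$ into the matrix $A$ built from $R^*$, which is also non-normal. Passing to a subsequence, we may therefore assume that $|x|\ge|y|$. Changing the phase of $e_3$ makes $p\ge0$. Passing to a further subsequence, we may assume that the bases converge.

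The displayed form gives
$$Ae_1=ae_1+pe_3,\qquad \langle A^2e_1,e_1\rangle=a^2,\tag{2}$$
$$\langle Ae_3,e_1\rangle=\langle A^2e_3,e_1\rangle=0,\qquad\langle AA^*e_3,e_1\rangle=ap.\tag{3}$$
By direct multiplication,
$$A^2=\varepsilon\begin{pmatrix}R&R^*\\0&R\end{pmatrix}+O(\varepsilon^2),\qquad AA^*=\begin{pmatrix}1&\varepsilon S^*\\ \varepsilon S&0\end{pmatrix}+O(\varepsilon^2).$$
It follows that
$$a=O(\varepsilon^{1/2}),\qquad\langle y',x\rangle=O(\varepsilon),\qquad\langle x',x\rangle=O(\varepsilon^{1/2}).\tag{4}$$

Write $\approx$ for equality up to $O(\varepsilon^{3/2})$, and put $z=y'+ax'-\varepsilon Sx'$. The two components of the first equation in (2) give
$$y=ax+px'-\varepsilon Sx,\qquad pz\approx\varepsilon Rx-a^2x.\tag{5}$$
In particular, $p|z|=O(\varepsilon)$. Hence $p|y'|^2\le2p|z|^2+O(\varepsilon)=O(\varepsilon)$, and so $ap|y'|^2\approx0$.

Since $\langle x',x\rangle=-\langle y',y\rangle$, the last equation in (3) reads
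$$ap\approx\varepsilon\langle y',Sx\rangle-\langle y'-\varepsilon Sx',y\rangle .$$
Substitute $y$ from (5), and use (4) together with $y'-\varepsilon Sx'=z-ax'$. This gives
$$\langle y'-\varepsilon Sx',y\rangle\approx p\langle z-ax',x'\rangle-\varepsilon\langle y',Sx\rangle\approx\varepsilon\langle Rx,x'\rangle-ap|x'|^2-\varepsilon\langle y',Sx\rangle .$$
Because $1-|x'|^2=|y'|^2$ and $2S=R^*$, we conclude that
$$\varepsilon\big(\langle Ry',x\rangle-\langle Rx,x'\rangle\big)\approx ap|y'|^2\approx0.\tag{6}$$

Now pass to the limit, keeping the same letters. We have $x\ne0$. By (4), both $x'$ and $y'$ are orthogonal to $x$. By (5), $y=px'$ and $py'=0$, so $\langle Ry',y\rangle=0$. We obtain three relations:
$$\langle Ry',x\rangle=\langle Rx,x'\rangle,\qquad \langle Rx',x\rangle+\langle y',Rx\rangle=0,\qquad \kappa:=\langle Rx,y'\rangle\ge0 .$$
The first is the limit of (6) divided by $\varepsilon$. The second is the limit of $\varepsilon^{-1}\langle A^2e_3,e_1\rangle=0$. For the third, pair the second equation of (5) with $z$ and divide by $\varepsilon$. Since $a^2/\varepsilon$ is bounded and $\langle x,z\rangle\to0$, we get $\kappa=\lim p|z|^2/\varepsilon\ge0$.

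Let $v$ be a unit vector orthogonal to $x$. Write $x'=w_1v$ and $y'=w_2v$, with $|w_1|^2+|w_2|^2=1$. Put $b=\langle Rv,x\rangle$ and $c=\langle Rx,v\rangle$. The three relations become
$$bw_2=c\bar w_1,\qquad bw_1=-\kappa,\qquad c\bar w_2=\kappa .$$
Multiplying the first by $w_1\bar w_2$ gives $-\kappa|w_2|^2=\kappa|w_1|^2$. So $\kappa=0$.

If $w_1\ne0$, then $b=0$, and the first relation gives $c=0$. If $w_2\ne0$, then $c=0$, and the first relation gives $b=0$. In either case $R$ is diagonal in the orthogonal basis $x,v$. This contradicts the non-normality of $R$. ∎

## References

- **[AD1]** J. An, D. Ž. Đoković, *Universal subspaces for compact Lie groups*, J. Reine Angew. Math. 647 (2010), 151–173.
- **[AD2]** J. An, D. Ž. Đoković, *Zero patterns and unitary similarity*, J. Algebra 324 (2010), 51–80; arXiv:0807.3580.
- **[At]** M. F. Atiyah, *Bott periodicity and the index of elliptic operators*, Quart. J. Math. Oxford 19 (1968), 113–140.
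- **[BG]** J. C. Becker, D. H. Gottlieb, *The transfer map and fiber bundles*, Topology 14 (1975), 1–12.
- **[BGG]** I. N. Bernstein, I. M. Gelfand, S. I. Gelfand, *Schubert cells and cohomology of the spaces $G/P$*, Russian Math. Surveys 28:3 (1973), 1–26.
- **[BH]** A. Borel, F. Hirzebruch, *Characteristic classes and homogeneous spaces II*, Amer. J. Math. 81 (1959), 315–382.
- **[BM]** S. Bhaumik, A. Mandal, *On universal subspaces for Lie groups*, arXiv:2204.01566.
- **[CJ]** M. C. Crabb, I. M. James, *Fibrewise Homotopy Theory*, Springer, 1998.
- **[Cr]** M. C. Crabb, *Multivalued sections and self-maps of sphere bundles*, arXiv:2208.09637.
- **[Se]** G. Segal, *Equivariant K-theory*, Publ. Math. IHÉS 34 (1968), 129–151.
- **[Zi]** M. Zibrowius, *KO-rings of full flag varieties*, Trans. Amer. Math. Soc. 367 (2015), 2997–3016.
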